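\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bj}{\mathbf{j}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[Sturm-Liouville problems solvable in closed form]{A Bochner theorem for Fuchsian Sturm-Liouville problems solvable in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the self-adjoint Fuchsian Sturm-Liouville problems, with positive weight, separated boundary conditions and discrete spectrum, whose eigenfunctions are Liouvillian. The coefficients may be arbitrary algebraic functions, with any number of singular points. Such a problem is either finite-gap, or it is obtained by finitely many Darboux transformations from the Jacobi problem or from the trigonometric Rosen-Morse problem. We also show that solvability can be read off from the spectrum: if some local exponent depends on the spectral parameter and the $n$-th eigenvalue is an algebraic function of $n$, then the problem is a Darboux transform of one of the same two. In particular, rational eigenfunctions always come from the Jacobi polynomials through an algebraic change of variable and a differential operator with algebraic coefficients.
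\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Bochner and Lesky \cite{Bo,Le}, the Hermite, Laguerre and Jacobi families are the only orthogonal polynomials that solve a second order eigenvalue equation in every degree. G\'omez-Ullate, Kamran and Milson \cite{GKM} pointed out that spectral theory gives no reason for every degree to occur. They asked which polynomial sequences are eigenbases of Sturm-Liouville problems, and found the first complete systems beyond Bochner's list, the $X_1$-Jacobi and $X_1$-Laguerre polynomials.

These exceptional polynomials were soon recognized as Darboux transforms of the classical ones, and families with any finite number of missing degrees followed \cite{Q,OS}. Garc\'ia-Ferrero, G\'omez-Ullate and Milson proved that every exceptional system is such a transform \cite{GGM}, as conjectured in \cite{GKM2}, and later listed those of Jacobi type \cite{GGM2}. For the companion problem in higher order, see the recent work \cite{CS}.

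This theory assumes that the eigenfunctions are polynomials and that only finitely many degrees are missing. Both assumptions depend on a choice of variable and of gauge. Behind them lies an older question, which comes from quantum mechanics and does not involve such choices:
\begin{quote}
\textit{Which Sturm-Liouville problems can be solved in closed form?}
\end{quote}
The traditional answers prescribe a mechanism, such as factorization and shape invariance \cite{IH,Ge} or reduction to the hypergeometric equation \cite{Na}. An intrinsic definition was proposed by Acosta-Hum\'anez, Morales-Ruiz and Weil \cite{AMW}: the equation should have Liouvillian solutions at the eigenvalues. The closest classification theorems that we know impose a condition at \emph{all} values of the spectral parameter. Combot \cite{Co} classified the rational potentials that are solvable by rigid functions at every energy, and several classes of operators with trivial monodromy at every energy are described in \cite{DG,Ob,GM}.

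In this paper we answer the question for Fuchsian problems, using information at the eigenvalues only. This is the class that contains the Jacobi and exceptional Jacobi operators, and we allow it to have any number of singular points on a curve of any genus. We treat both meanings of solvability: closed form eigenfunctions (Theorem \ref{thm:main1}) and closed form eigenvalues (Theorem \ref{thm:main2}). Apart from finite-gap operators, the Darboux transforms of two shape invariant potentials are all that occurs. Confluent problems, such as those of Hermite and Laguerre, are not treated.

The proof rests on an exact formula for the characteristic function as a finite sum of exponentials, valid in a sector wider than a half-plane. Each term records a sequence of reflections off singular points in the complex domain. Formulas of this kind come from exact WKB analysis \cite{Vo,GMN,Al}, and we derive the one we need from elementary estimates. The new point is that a closed form spectrum leaves room for two exponentials only, while the longest sequence of reflections cannot be cancelled by any other. Hence there are no reflections at all, and the spectral data can then be computed.

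The results are stated in Section \ref{sec:main}. The exponential sum is constructed in Section \ref{sec:char}. The two theorems are proved in Sections \ref{sec:proof2} and \ref{sec:proof1}, and Section \ref{sec:alg} deals with algebraic eigenfunctions.

\section{Definitions and Main results}\label{sec:main}

Let $p,q,r$ be real-analytic functions on an interval $(z_1,z_2)$ which are algebraic over $\Cset(z)$, with $p<0$ throughout the interval. The expression
\[
T(y)=p(z)y''+q(z)y'+r(z)y
\]
is symmetric with respect to the positive weight $W=|p|^{-1}\exp\int q/p\,dz$.

\begin{definition}\label{def:slp}
A \emph{Fuchsian Sturm-Liouville problem} (Fuchsian SLP) is a self-adjoint realization of $T$ in $L^2(W\,dz)$ such that
\begin{itemize}
\item[(i)] the boundary conditions are separated, and the spectrum is discrete and bounded below;
\item[(ii)] for every $\lambda$, all singular points of $T(y)=\lambda y$ on the compact Riemann surface of the coefficients are regular.
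\end{itemize}
The eigenvalues are written $\lambda_0<\lambda_1<\cdots$, and the real eigenfunctions $y_0,y_1,\dots$
\end{definition}

The substitution $dx=dz/\sqrt{-p}$, $\psi=\mu y$, $\mu=(-p)^{1/4}W^{1/2}$ gives the equation
\begin{equation}\label{eq:H}
H\psi=-\psi''+U\psi=\lambda\psi .
\end{equation}
From now on a prime denotes $d/dx$. Let $X$ be the compact Riemann surface of the field $K=\Cset(z,q,r,\sqrt{-p})$. Then $U\in K$, and $\omega=dx$ is a meromorphic differential on $X$. Condition (ii) implies that
\begin{equation}\label{eq:fuchs}
\omega^2 \text{ and } U\omega^2 \text{ have at most double poles.}
\end{equation}
Let $\cP$ be the set of poles of $\omega$. At $P\in\cP$ the pole is simple and $U$ is finite. If $\rho$ is the residue, the exponents of \eqref{eq:H} at $P$ are $\pm i\rho\sqrt{\lambda-U(P)}$. At all other points the exponents do not depend on $\lambda$.

Each end of the interval determines a point of $X$. This point is not in $\cP$, since a potential with a finite limit at $x=\pm\infty$ has essential spectrum. Thus $x$ ranges over a bounded interval. After multiplying $T$ by a positive constant we may take this interval to be $I=(0,\pi)$.

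\subsection{The two model problems}
The following are classical \cite{IH,Sz}. In both, $c$ is an arbitrary real constant. The \emph{Jacobi problem}, with $\alpha,\beta>-1$, has
\begin{gather*}
U_0=\frac{\alpha^2-\frac14}{4\sin^2\frac x2}+\frac{\beta^2-\frac14}{4\cos^2\frac x2}+c,\qquad
\lambda^0_n=\Big(n+\frac{\alpha+\beta+1}2\Big)^2+c,\\
\psi^0_n=\big(\sin\tfrac x2\big)^{\alpha+1/2}\big(\cos\tfrac x2\big)^{\beta+1/2}P_n^{(\alpha,\beta)}(\cos x).
\end{gather*}
The \emph{Rosen-Morse problem}, with $s\geq1$ and $b\in\Rset$, has
\begin{gather*}
U_0=\frac{s(s-1)}{\sin^2x}+2b\cot x+c,\qquad
\lambda_n^0=(n+s)^2-\frac{b^2}{(n+s)^2}+c,\\
\psi_n^0=e^{bx/(n+s)}(\sin x)^{n+s}\,Q_n(\cot x),
\end{gather*}
where $Q_n$ is a polynomial of degree $n$. We write $H_0=-d^2/dx^2+U_0$.

\begin{definition}
A Fuchsian SLP is a \emph{Darboux transform} of a model problem if there are a differential operator $D$ with analytic coefficients on $I$ and an integer $m$ such that $HD=DH_0$, and $D\psi^0_n$ is a non-zero multiple of $\psi_{n+m}=\mu y_{n+m}$ for all large $n$.
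\end{definition}

\begin{definition}
A Fuchsian SLP is \emph{finite-gap} if the equation
\begin{equation}\label{eq:sym2}
G'''=4(U-\lambda)G'+2U'G
\end{equation}
has a non-zero solution that is a polynomial in $\lambda$ with coefficients algebraic over $K$.
\end{definition}

This is the usual condition that $U$ solve a stationary equation of the KdV hierarchy. Recall also that a function is \emph{Liouvillian} if it can be obtained from rational functions of $z$ by finitely many algebraic operations, integrations and exponentiations.

\subsection{Statement of the results}

\begin{thm}\label{thm:main1}
All but finitely many eigenfunctions of a Fuchsian SLP are Liouvillian if and only if the problem is finite-gap, or a Darboux transform of a Jacobi problem, or a Darboux transform of a Rosen-Morse problem.
\end{thm}

\begin{thm}\label{thm:main2}
Consider a Fuchsian SLP in which some local exponent depends on $\lambda$, that is, $\cP\neq\emptyset$. Then $\lambda_n$ is an algebraic function of $n$ for all large $n$ if and only if the problem is a Darboux transform of a Jacobi or a Rosen-Morse problem.
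\end{thm}

\begin{cor}\label{cor:alg}
Suppose that the eigenfunctions of a Fuchsian SLP are algebraic functions of bounded degree over $\Cset(z)$, for instance rational functions. Then there are parameters $\alpha,\beta$, an integer $m$, an algebraic function $\xi(z)$ and a differential operator $A$ with algebraic coefficients such that, up to constant factors,
\[
y_{n+m}=A\big[P_n^{(\alpha,\beta)}(\xi(z))\big]\qquad\text{for all large } n.
\]
\end{cor}

\noindent Several comments are in order.
\begin{enumerate}
\item[i)] After removal of a right factor polynomial in $H_0$, the operator $D$ is a product of first order Darboux transformations \cite{Ob,GGM}. The intermediate potentials may be complex or singular.
\item[ii)] The proofs show that it is enough to assume the closed form of $y_n$, or of $\lambda_n$, for $n$ outside a set of density zero.
\item[iii)] If the eigenfunctions are rational and $W$ is a constant multiple of a product $\prod(z-a_j)^{\gamma_j}$, the algebraic and Fuchsian conditions are automatic. Three eigenfunctions determine $p,q,r$ as rational functions. The solutions $y_n$ and $y_n\int dz/(pWy_n^2)$ have moderate growth, so Fuchs' criterion holds for two values of $\lambda$, hence for all.
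\item[iv)] Ruijsenaars \cite{Ru} found non-constant elliptic potentials with the spectrum of a free operator. For these $\cP$ is empty, and Theorem \ref{thm:main2} does not apply.
\item[v)] We make no claim about coupled boundary conditions, or about weights that vanish inside the interval. The latter may well behave differently. With $\vartheta=z\,d/dz$, the equation
\[
(z^2-6z+1)\vartheta^2y+(z^2+2\sqrt2z-1)\vartheta y=\lambda(z-1)^2y
\]
has a weight with a double zero at $z=1$, and a direct computation gives Laurent polynomial solutions at $\lambda=n(n+1)$ for $n=0,1,2,3$. We do not pursue this.
\end{enumerate}

\section{Expansion of the characteristic function}\label{sec:char}

In this section we consider any Fuchsian SLP with $\cP\ne\emptyset$. We put $\lambda=\nu^2$, $\nu_n=\sqrt{\lambda_n}$ and $[f,g]=fg'-f'g$.

\subsection{Rays and Jost solutions}
Let $\cV\subset X\setminus\cP$ consist of the zeros of $\omega$, the poles of $U$ and the two ends of $I$. Away from $\cP\cup\cV$ the function $x=\int\omega$ is a local coordinate, and we always continue it from $I$. Near $v\in\cV$ there is a local coordinate $t$ with $x-x_v=t^d$, and $(x-x_v)^2U$ is holomorphic in $t$ by \eqref{eq:fuchs}. Near $P\in\cP$ the function $t=e^{x/\rho}$ is a local coordinate.

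A \emph{ray} is a path on $X$ along which $x$ moves on a straight line. It is \emph{good} if, after its initial point, it avoids $\cV$ and converges to a point of $\cP$. Call $\theta\in(0,\pi)$ \emph{generic} if no segment of direction $e^{i\theta}$ joins two points of $\cV$, distinct or not, and if $\Re(e^{i\theta}/\rho)\ne0$ for every residue $\rho$. Only countably many $\theta$ are not generic.

For generic $\theta$, every ray of direction $\pm e^{i\theta}$ either runs into $\cV$ or is good. Indeed, any other trajectory is closed or recurrent. Such trajectories fill domains that are bounded by segments joining zeros of $\omega$ and by poles surrounded by closed trajectories \cite[\S\S9--11]{St}; see also \cite[\S3]{BS}. For generic $\theta$ there is no such boundary, and the domain cannot be all of $X$, since the trajectories near a point of $\cP$ converge to it.

Take a good ray of direction $e^{i\theta}$ that ends at $P$. Write $U=c+\sum_{l\ge1}U_lt^l$ near $P$, and put $k^2=\lambda-c$. The \emph{Jost solution} of the ray is the Frobenius solution
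\begin{equation}\label{eq:frob}
F^+=e^{ikx}\sum_{j\ge0}a_j(k)t^j,\qquad a_0=1,\quad j(j+2i\rho k)a_j=\rho^2\sum_{l=1}^jU_la_{j-l},
\end{equation}
continued back along the ray. For a ray of direction $-e^{i\theta}$ we replace $k$ by $-k$ and write $F^-$.

If $2i\rho k$ is at distance at least $\frac14$ from $\Zset$, the recursion gives $|a_j|\le C^j$ uniformly in $k$. Thus $F^+(k)$ is meromorphic in $k$. Its poles are simple and satisfy $2i\rho k\in\{-1,-2,\dots\}$, and the residue at a pole is a multiple of $F^+(-k)$. By Gronwall's inequality and the maximum principle, $\sin(2\pi i\rho k)F^+$ and its $x$-derivative are entire of exponential type in $k$ at each fixed point. Moreover
\begin{equation}\label{eq:wr}
[F^+(k),F^+(-k)]=-2ik .
\end{equation}

For large $\nu$ we take $k=\nu+O(1/\nu)$. For small $\varepsilon>0$, the rays with the same initial point and with directions $\pm e^{i\theta'}$, $|\theta'-\theta|\le2\varepsilon$, are good and have the same Jost solution. Define
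\[
S=\{\nu:\ |\nu|\ge\nu_*,\ -\theta-\varepsilon\le\arg\nu\le\pi-\theta+\varepsilon\},
\]
with $\nu_*$ large. This sector has opening greater than $\pi$, contains the positive direction in its interior, and avoids the negative one. For $\nu\in S$ choose $\theta'$ with $\varepsilon\le\arg\nu+\theta'\le\pi-\varepsilon$. On the corresponding ray, $f=e^{-ikx}F^+$ satisfies
\[
f(x)=1+\int_x^\infty\frac{e^{2ik(x'-x)}-1}{2ik}\,(U(x')-c)f(x')\,dx',
\]
where the fraction is bounded by $1/|k|$, and $F^-$ satisfies a similar equation. Hence
\begin{equation}\label{eq:jost}
F^\pm=e^{\pm ikx}(1+O(\eta)),\qquad (F^\pm)'=\pm ike^{\pm ikx}(1+O(\eta)),
\end{equation}
as long as $\eta=|\nu|^{-1}\int_x^\infty|U-c|\,|dx'|$ is bounded. If the ray starts outside $\cV$, then $\eta=O(1/|\nu|)$ on all of it. If it starts in $\cV$, then $\eta=O(1/R+1/|\nu|)$ at distance $R/|\nu|$ from the start. Only finitely many rays are used at a time, so one $\varepsilon$ serves for all of them.

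\subsection{The boundary conditions}

\begin{lem}\label{lem:end}
There is a solution $\varphi_0(x,\lambda)$ of \eqref{eq:H}, entire in $\lambda$, real for real $\lambda$ and non-trivial for every $\lambda$, which satisfies the boundary condition at $0$ and has the following properties.
\begin{itemize}
\item[(a)] For fixed $x\in I$, $|\varphi_0|+|\varphi_0'|=O(|\nu|^Ne^{x|\Im\nu|})$, with $N$ independent of $x$.
\item[(b)] Let $\theta$ be generic and let $F^\pm$ belong to the two rays issuing from $0$ on either side of $I$. There is a function $g_0=\nu^\gamma$ or $g_0=\nu^\gamma\log\nu$, with $\gamma$ real, such that both quotients $[\varphi_0,F^\pm]/g_0$ have finite non-zero limits as $\nu\to\infty$ in $S$.
\end{itemize}
The same holds at $\pi$ for a solution $\varphi_\pi$, with $\pi-x$ in place of $x$ in \emph{(a)}, and with the quotients $e^{\mp i\pi\nu}[\varphi_\pi,F^\pm]/g_\pi$ in \emph{(b)}.
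\end{lem}

\begin{proof}
Since the spectrum is bounded below, $x^2U\to\alpha^2-\frac14$ with $\alpha\ge0$. The Frobenius method in the two variables $t=x^{1/d}$ and $w=\lambda x^2$ gives a solution $u_+=x^{1/2+\alpha}f_+(t,w)$, where $f_+$ is holomorphic for small $t$ and all $w$, and $f_+(0,0)=1$. If $\alpha\ge1$, the end is limit-point and we take $\varphi_0=u_+$.

If $\alpha<1$, the only possible resonance does not involve $w$. So there is a second solution $u_-=x^{1/2-\alpha}f_-(t,w)+Cu_+\log x$, with $C$ independent of $\lambda$. Here $f_-(0,0)=1$ if $\alpha>0$, and $C=1$ if $\alpha=0$. The boundary condition selects a real combination $\varphi_0$ of $u_+$ and $u_-$ with constant coefficients.

Put $x=y/\nu$ and let $\nu\to\infty$, so that $t\to0$ and $w=y^2$. In every case
\[
\varphi_0(y/\nu,\nu^2)=\text{const}\cdot\nu^{-1}g_0(\nu)\big(\sqrt y\,J_{\alpha'}(y)+o(1)\big),\qquad\alpha'=\pm\alpha,
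\]
where $J_{\alpha'}$ is the Bessel function. This holds locally uniformly in $y\neq0$ and may be differentiated.

For (a), use this formula at $x=1/|\nu|$, and then Gronwall's inequality along $I$, noting that $\int_{1/|\nu|}^x|U|=O(|\nu|)$.

For (b), evaluate the Wronskian where $|y|=R$ on the ray used in \eqref{eq:jost}. There $\varepsilon\le\pm\arg y\le\pi-\varepsilon$. Up to a constant factor, $\sqrt yJ_{\alpha'}(y)=\cos(y-y_0)+O(e^{|\Im y|}/R)$, and the Wronskian of $\cos(y-y_0)$ with $e^{\pm iy}$ is $\pm ie^{\pm iy_0}$. Hence $[\varphi_0,F^\pm]/g_0$ equals a non-zero constant plus $O(1/R)+o(1)$. As $R$ is arbitrary, (b) follows.
\end{proof}

The eigenvalues are the zeros of the \emph{characteristic function} $\Delta=[\varphi_0,\varphi_\pi]$. By (a),
\begin{equation}\label{eq:Dupper}
|\Delta|=O(|\nu|^{2N}e^{\pi|\Im\nu|}).
\end{equation}

\subsection{The exponential sum}
Fix a generic $\theta$. Finitely many rays of direction $\pm e^{i\theta}$ issue from $\cV$. They are all good, so they meet $I$ in finitely many points $x_1<\dots<x_r$. The line of direction $e^{i\theta}$ through $x_j$ runs into $\cV$ on exactly one side, at a point with coordinate
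\[
w_j=x_j+\epsilon_j\ell_je^{i\theta},\qquad \epsilon_j=\pm1,\quad\ell_j>0 .
\]
The points $x_j$ cut $I$ into intervals $I_0,\dots,I_r$. The rays from $I_j$ of direction $\pm e^{i\theta}$ are good and sweep out a half-strip, so they share one Jost solution $F_j^\pm$. The good rays on the boundary of this half-strip have the same Jost solution. By \eqref{eq:jost},
\[
d_j:=[F_j^-,F_j^+]=2i\nu(1+o(1))\qquad\text{in }S.
\]

Suppose that $\epsilon_j=1$. Then $F_j^-=F_{j-1}^-$, while $F_{j-1}^+$ and $F_j^+$ are Jost solutions of rays issuing from $w_j$. Apply \eqref{eq:jost} at distance $1/|\nu|$ from $w_j$, and continue both solutions along the circle of that radius. On this circle the equation has bounded coefficients in the variable $\nu(x-w_j)$. Therefore
\[
[F_{j-1}^+,F_j^+]=d_j\,e^{2i\nu w_j}s_j(\nu),
\]
with $s_j$ bounded and holomorphic in $S$. If $\epsilon_j=-1$, then in the same way $F_j^+=F_{j-1}^+$ and $[F_j^-,F_{j-1}^-]=d_je^{-2i\nu w_j}s_j(\nu)$ with $s_j$ bounded.

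Write $\varphi_0=u_jF_j^++v_jF_j^-$. Then $u_0=[F_0^-,\varphi_0]/d_0$, $v_0=[\varphi_0,F_0^+]/d_0$, and
\begin{align*}
u_j&=\tfrac{d_{j-1}}{d_j}u_{j-1},& v_j&=v_{j-1}+e^{2i\nu w_j}s_ju_{j-1}&&(\epsilon_j=1),\\
v_j&=\tfrac{d_{j-1}}{d_j}v_{j-1},& u_j&=u_{j-1}+e^{-2i\nu w_j}s_jv_{j-1}&&(\epsilon_j=-1).
\end{align*}
Finally $\Delta=u_r[F_r^+,\varphi_\pi]+v_r[F_r^-,\varphi_\pi]$. Call a non-empty sequence $\bj=(j_1<\dots<j_l)$ \emph{alternating} if the signs $\epsilon_{j_1},\dots,\epsilon_{j_l}$ alternate, and put
\begin{equation}\label{eq:Z}
Z(\bj)=2e^{i\theta}\sum_{j\in\bj}\ell_j+2\sum_{j\in\bj}\epsilon_jx_j-\pi\epsilon_{j_l}.
\end{equation}
Multiplying out the recursion and using Lemma \ref{lem:end}, we obtain the following.

\begin{prop}\label{prop:exp}
In the sector $S$,
\begin{equation}\label{eq:exp}
\Delta=e^{i\pi\nu}B_++e^{-i\pi\nu}B_-+\sum_{\bj\ \mathrm{alternating}}e^{i\nu Z(\bj)}B_\bj\prod_{j\in\bj}s_j ,
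\end{equation}
where each of $B_+$, $B_-$, $B_\bj$ is holomorphic and asymptotic to a non-zero constant multiple of $g_0g_\pi/\nu$.
\end{prop}

Define in $S$
\[
\Phi(\nu)=\nu+\frac1{2\pi i}\log\Big(-\frac{B_+}{B_-}\Big)=\nu+\text{const}+o(1).
\]
Since $\Im Z(\bj)>0$, there is a $\delta>0$ such that $\Delta=e^{-i\pi\nu}B_-\big(1-e^{2\pi i\Phi}+O(e^{-\delta|\nu|})\big)$ in every horizontal half-strip. By Rouch\'e's theorem the large zeros of $\Delta$ are simple and, for a suitable branch of the logarithm,
\begin{equation}\label{eq:quant}
\Phi(\nu_n)=n+O(e^{-\delta n}).
\end{equation}
In particular $\nu_n-n$ converges.

The fact that $S$ is wider than a half-plane is used through the next lemma.

\begin{lem}\label{lem:uniq}
\emph{(a)} Let $\sum_Ze^{i\nu Z}f_Z(\nu)=0$ in $S$, where $Z$ runs over a finite subset of $\Cset$ and the $f_Z$ are holomorphic with $\log|f_Z|\le o(|\nu|)$. Then all the $f_Z$ vanish.

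\emph{(b)} Let $f$ be bounded and holomorphic in $S$. If $f(\nu_n)=O(e^{-\delta n})$ on a set of indices of positive upper density, then $f=0$.
\end{lem}

\begin{proof}
(a) The indicator function of $f_Z$ is non-positive and trigonometrically convex \cite{Lev}. If it is negative in one interior direction, it is therefore negative in all of them. Then $f_Z$ decays exponentially in a closed half-plane, and vanishes by Carlson's theorem \cite[\S5.8]{Ti}. So every non-zero $f_Z$ has indicator $0$. Choose an interior direction $\phi$ for which the numbers $\Re(ie^{i\phi}Z)$ are distinct. If some $f_Z$ were non-zero, one term of the sum would have a strictly larger indicator at $\phi$ than all the others, which is impossible.

(b) There are $\sigma>0$ and arbitrarily large $L$ such that the interval $|\nu-L|\le\sigma L$ contains at least $\text{const}\cdot L$ of the given points, while the disc $|\nu-L|\le5\sigma L$ lies in $S$. Interpolate $f$ at $M=\lfloor\tau L\rfloor$ of these points, with $\tau$ small. The points are at least $\frac12$ apart. So on the disc $|\nu-L|\le\sigma L$ the Lagrange basis polynomials are bounded by $(C/\tau)^M$, and the remainder is $O(2^{-M})$. For $\tau$ small enough this gives $\log|f|\le-\delta'L$ on that disc, with $\delta'>0$. The harmonic measure of the disc, seen from a fixed point of $S$, is at least $\text{const}\cdot L^{-\pi/(\pi+2\varepsilon)}$. Letting $L\to\infty$ in the two-constants theorem, we get $f=0$.
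\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

The eigenvalues of the two models are algebraic in $n$, so one implication is clear. For the other, we assume in this section that $\cP\ne\emptyset$ and that
\begin{equation}\label{eq:A}
\Theta(\nu_n)=n\quad\text{for all $n$ outside a set of density zero,}
\end{equation}
where $\Theta$ is a branch of an algebraic function. Since $\nu_n-n$ converges, the Puiseux expansion of $\Theta$ has the form $\nu+c_0+o(1)$. It is real for large positive $\nu$.

\subsection{Absence of reflections}

\begin{prop}\label{prop:norefl}
For every generic $\theta$, all the functions $s_j$ vanish identically, and
\begin{equation}\label{eq:two}
e^{2\pi i\Theta}=-e^{2\pi i\nu}\frac{B_+}{B_-},\qquad\Delta=e^{-i\pi\nu}B_-\,(1-e^{2\pi i\Theta}).
\end{equation}
In particular $\Theta(\nu_n)=n$ for all large $n$.
\end{prop}

\begin{proof}
Let $E(\nu)=\prod(1-\nu^2/\Theta^{-1}(n)^2)$, the product being taken over the large $n$ for which \eqref{eq:A} fails. These have density zero, so $E$ has exponential type zero. The function $f=E\Delta/\sin\pi\Theta$ is holomorphic in $S$. By \eqref{eq:Dupper}, and by the maximum principle near the zeros of $\sin\pi\Theta$, we have $\log|f|\le o(|\nu|)$.

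Insert \eqref{eq:exp} in the identity $E\Delta=f\sin\pi\Theta$ and apply Lemma \ref{lem:uniq}(a). The exponents $Z=\pm\pi$ give the first formula in \eqref{eq:two}. For every other $Z$ we get
\begin{equation}\label{eq:groups}
\sum_{Z(\bj)=Z}B_\bj\prod_{j\in\bj}s_j=0 ,
\end{equation}
and the second formula follows.

Suppose that some $s_j$ is not identically zero. List the indices with this property in increasing order, and split the list into maximal runs of constant sign $\epsilon_j$. An alternating sequence drawn from the list contains at most one index of each run, and any choice of one index from each run is alternating. By \eqref{eq:Z}, $\Im Z(\bj)$ is therefore largest exactly when $\bj$ contains, from each run, an index whose $\ell_j$ is maximal in that run. Among these sequences, $\Re Z(\bj)$ is largest exactly when each such index is chosen to maximize $\epsilon_jx_j$. The $x_j$ are distinct, so this singles out one sequence. For its value of $Z$, the sum \eqref{eq:groups} has exactly one non-zero term. This is a contradiction.
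\end{proof}

Thus, for a given generic $\theta$, the Jost solutions $F_j^+$ agree up to factors that tend to $1$. We write $F_\theta^+$ for $F_0^+$, and define $F_\theta^-$ in the same way.

\begin{prop}\label{prop:indep}
Up to factors depending only on $\nu$, the solutions $F_\theta^+$ and $F_\theta^-$ do not depend on the generic direction $\theta$.
\end{prop}

\begin{proof}
We treat $F^+_\theta$. Fix $Y>0$, and call two generic directions equivalent if $[F^+_{\theta_1},F^+_{\theta_2}]=O(e^{-Y\nu})$ as $\nu\to+\infty$. This is an equivalence relation, because $|F_\theta^+(\pi/2)|\to1$, so that the Wronskian is comparable to the difference of the logarithmic derivatives at $\pi/2$.

Let $\theta_0\in(0,\pi)$ be arbitrary. For all but finitely many $x_0\in I$, the segment from $x_0$ of direction $e^{i\theta_0}$ reaches the height $\Im x=Y$ without meeting $\cV$. A thin parallelogram around such a segment also misses $\cV$. If $\theta$ is generic and close to $\theta_0$, some good ray from $I$ crosses this parallelogram from bottom to top. By \eqref{eq:jost}, $F_\theta^+$ and $\nu^{-1}(F_\theta^+)'$ are $O(e^{-Y\nu})$ at one point of the top side. They are then so on the whole of that side, because it is horizontal and $\nu$ is real. Hence all generic directions near $\theta_0$ are equivalent. By connectedness of $(0,\pi)$, all generic directions are equivalent.

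Since $Y$ is arbitrary, $[F^+_{\theta_1},F^+_{\theta_2}]$ decays faster than any exponential on the positive axis. After multiplication by two sine factors, it is holomorphic and of exponential type in a punctured neighbourhood of $\nu=\infty$. By the Phragm\'en-Lindel\"of principle it is zero.
\end{proof}

\subsection{The spectral data}
Fix a generic $\theta$ and write $F=F^+_\theta$. Let $P$ be the end of its ray, with residue $\rho$ and $c=U(P)$. For a function $f$ of $k$ put $\bar f(k)=\overline{f(\bar k)}$. Define
\[
\zeta(k)=\frac{[\varphi_\pi,F(k)]}{[\varphi_0,F(k)]},\qquad \lambda=k^2+c .
\]
This is a meromorphic function of $k\in\Cset$, of order at most one, and it does not depend on the normalization of $F$. It has the following three properties.
\begin{itemize}
\item[(Z1)] Let $\varphi_\pi=\kappa_n\varphi_0$ at $\lambda=\lambda_n$. Then $\kappa_n=\zeta(k_n)$ for large $n$, where $k_n=\sqrt{\lambda_n-c}$.
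\item[(Z2)] For large $k$ in any sector $|\arg k|\le\pi-\varepsilon$, the function $|\zeta(k)e^{-i\pi k}|$ is bounded above and below by powers of $|k|$.
\item[(Z3)] $\zeta(k)=e^{2\pi i\Theta(\nu)}\bar\zeta(l)$, where $k=\sqrt{\nu^2-c}$ and $l=\sqrt{\nu^2-\bar c}$.
\end{itemize}
The first is clear. The second follows from Lemma \ref{lem:end}(b), applied in several directions by means of Proposition \ref{prop:indep}. For the third, Proposition \ref{prop:norefl} gives
\[
e^{i\pi\nu}B_+=\frac{[F_\theta^-,\varphi_0][F,\varphi_\pi]}{[F_\theta^-,F]},\qquad
e^{-i\pi\nu}B_-=\frac{[\varphi_0,F][F_\theta^-,\varphi_\pi]}{[F_\theta^-,F]} .
\]
The problem is real, so $\bar F=F^-_{\pi-\theta}$, and this is proportional to $F_\theta^-$. Now (Z3) is the first formula in \eqref{eq:two}.

We shall use repeatedly a consequence of Hadamard's theorem: an even meromorphic function of $k$, of order at most one and with finitely many zeros and poles, is a rational function of $\lambda$.

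\begin{prop}\label{prop:data}
There are a model problem, an integer $m$ and a rational function $\varrho\neq0$ such that, for large $n$,
\begin{equation}\label{eq:data}
\lambda_{n+m}=\lambda_n^0,\qquad\kappa_{n+m}=\varrho(\lambda_n^0)\,\kappa_n^0 .
\end{equation}
The model is a Jacobi problem if $c$ is real, and a Rosen-Morse problem otherwise.
\end{prop}

\begin{proof}
The behaviour of $\psi_n^0$ at the two ends shows that, up to a constant factor,
\begin{equation}\label{eq:kappa0}
\kappa_n^0=(-1)^n\frac{\Gamma(n+\alpha+1)}{\Gamma(n+\beta+1)}\qquad\text{and}\qquad\kappa_n^0=(-1)^ne^{-\pi b/(n+s)}
\end{equation}
for the Jacobi and the Rosen-Morse problem, respectively.

\emph{Case 1: $c$ is not real.} The pair $(k,l)$ lies on the conic $k^2-l^2=\bar c-c$, which is parametrized by $u=k+l\in\Cset^*$. By (Z3), $e^{2\pi i\Theta}$ continues to a meromorphic function on the conic. The continuations of the algebraic function $\Theta$ therefore differ by integers, so they coincide, and they have no poles in $\Cset^*$. Thus $\Theta$ is a Laurent polynomial in $u$. As $\zeta$ has order at most one, only the powers $u^{-1},1,u$ occur. Hence $2\Theta=\sigma k+(2-\sigma)l+2c_0$ for some constant $\sigma$, and
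\[
\zeta(k)e^{-i\pi\sigma k}=e^{2\pi ic_0}\,\bar\zeta(l)e^{i\pi(2-\sigma)l}.
\]
The right side is invariant under $(k,l)\mapsto(-k,l)$, so the left side is even in $k$. By (Z2) it then has finitely many zeros and poles, so it is a rational function of $\lambda$. Using (Z2) again, we find $\sigma=1$.

Put $b=-\frac12\Im c$ and $N=n-c_0$. The equation $\Theta(\nu_n)=n$ now gives
\begin{equation}\label{eq:kRM}
k_n=N+ib/N,\qquad\lambda_n=N^2-b^2/N^2+\Re c ,
\end{equation}
and $\kappa_n$ is $(-1)^ne^{-\pi b/N}$ times a rational function of $\lambda_n$. So \eqref{eq:data} holds with $s=m-c_0$, for any large integer $m$.

\emph{Case 2: $c$ is real.} Now $l=k$. The same argument shows that $\Theta$ is a polynomial in $k$, so $\Theta=k+c_0$. We claim that
\[
Q(k)=\frac{\zeta(k)-\zeta(-k)}{\bar\zeta(-k)-\bar\zeta(k)}
\]
is a constant of modulus one.

Suppose first that $\rho$ is purely imaginary, so that all poles of $F(k)$ are real. Let $h(k)=[\varphi_0,F(k)]$. The Pl\"ucker identity and \eqref{eq:wr} give
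\[
\zeta(k)-\zeta(-k)=\frac{2ik\Delta}{h(k)h(-k)},\qquad\text{so that}\qquad Q=\frac{\bar h(k)\bar h(-k)}{h(k)h(-k)} .
\]
Thus $|Q|=1$ for real $\lambda$. If $\lambda$ is not real, then $F(k)$ is a finite non-trivial solution and $\varphi_0,\varphi_\pi$ are independent. The zeros of $h$ at such points are therefore the poles of $\zeta$, with multiplicity. Likewise the zeros of $\bar h$ are the poles of $\bar\zeta$, and these are the same by (Z3). So the even function $Q$ has no zeros or poles, and it is constant.

Suppose next that $\rho$ is not purely imaginary. The poles of $F(k)$ then lie on a non-real ray. At a large pole, the residue is a multiple of $F(-k)$ and $\Delta\neq0$, so $\zeta(k)=\zeta(-k)$. By (Z2) this can happen only finitely often. The sum of the series in \eqref{eq:frob} is then bounded for large $k$ and has finitely many poles, so $e^{-ikx}F$ is a rational function of $k$ of bounded degree. The Wronskian $[\bar F(k),F(-k)]$ does not depend on $x$, and it equals $e^{-2ikx}$ times a rational function of $k$. Hence it is zero, so $\bar\zeta(k)=\zeta(-k)$ and $Q=1$. This proves the claim.

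Write $Q=e^{2\pi i(c_0+\gamma)}$ with $\gamma$ real, and $\zeta(k)=e^{i\pi(k+c_0)}f(k)$. By (Z3), $\bar\zeta(k)=e^{-i\pi(k+c_0)}f(k)$. The definition of $Q$ becomes
\[
f(k)\cos\pi(k-\gamma)=f(-k)\cos\pi(k+\gamma).
\]
The function $f_0(k)=\Gamma(k+\frac12-\gamma)/\Gamma(k+\frac12+\gamma)$ satisfies the same equation, so $f/f_0$ is even. By (Z2) it has finitely many zeros and poles, and it is a rational function of $\lambda$. Since $k_n=n-c_0$, we obtain \eqref{eq:data} from (Z1) and \eqref{eq:kappa0} by choosing a large integer $m$ and setting
\[
\beta-\alpha=2\gamma,\qquad\tfrac12(\alpha+\beta+1)=m-c_0 .\qedhere
\]
\end{proof}

\subsection{The intertwining operator}
The last step follows the method of spectral mappings of inverse spectral theory \cite{FY}. Let $\varphi_0^0,\varphi_\pi^0,\Delta^0$ refer to the model of Proposition \ref{prop:data}. The functions $\Delta$ and $\Delta^0$ have the same large zeros, so $\Delta/\Delta^0$ is rational in $\lambda$.

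Consider the linear map from solutions of $H_0f=\lambda f$ to solutions of \eqref{eq:H} that sends $\varphi_0^0$ to $\varrho\varphi_0$ and $\varphi_\pi^0$ to $\varphi_\pi$. It has the form $f\mapsto M_{11}f+M_{12}f'$, where
\[
M_{11}=\frac{\varrho\,\varphi_0\,(\varphi_\pi^0)'-\varphi_\pi\,(\varphi_0^0)'}{\Delta^0},\qquad
M_{12}=\frac{\varphi_\pi\,\varphi_0^0-\varrho\,\varphi_0\,\varphi_\pi^0}{\Delta^0}.
\]
By \eqref{eq:data} the numerators vanish at all large zeros of $\Delta^0$. After multiplying the map by a fixed polynomial in $\lambda$, we may thus assume that $M_{11}$ and $M_{12}$ are entire in $\lambda$.

By \eqref{eq:two} and the evenness of $\Delta$ in $\nu$, the function $|\Delta^0|e^{-\pi|\Im\nu|}$ is bounded below by a power of $|\nu|$ on the circles $|\nu|=n+\frac12-c_0$. Together with Lemma \ref{lem:end}(a), this bounds $M_{11}$ and $M_{12}$ by a fixed power of $|\nu|$ on these circles. Hence they are polynomials, $M_{11}=\sum f_j(x)\lambda^j$ and $M_{12}=\sum h_j(x)\lambda^j$. Put
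\[
D=\sum_j\Big(f_j+h_j\frac d{dx}\Big)H_0^j .
\]
The operator $HD-DH_0$ annihilates the solutions of $H_0f=\lambda f$ for all $\lambda$, so it is zero. Moreover $D\varphi_0^0$ is $\varphi_0$ times a non-zero rational function of $\lambda$. Therefore $D\psi_n^0$ is a non-zero multiple of $\psi_{n+m}$ for large $n$. \qed

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

\subsection*{Sufficiency}
In the finite-gap case we may divide $G$ by its factors that depend on $\lambda$ alone. Then \eqref{eq:sym2} has a non-zero algebraic solution for every $\lambda$. For a suitable constant $C$, the function $\sqrt G\exp(C\int dx/G)$ solves \eqref{eq:H}, and so all solutions are Liouvillian.

If $HD=DH_0$, comparison of coefficients shows that the leading coefficient of $D$ is constant, and that each of the others is obtained from the preceding ones by a quadrature. Hence $D\psi_n^0$ is Liouvillian.

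\subsection*{Necessity}
By Section \ref{sec:proof2}, it is enough to prove the following.

\begin{prop}\label{prop:liou}
Suppose that $y_n$ is Liouvillian for all $n$ outside a set of density zero. Then either the problem is finite-gap, or $\cP\ne\emptyset$ and \eqref{eq:A} holds. The second alternative holds whenever the functions $\psi_n'/\psi_n$ lie in one finite extension of $K$.
\end{prop}

\begin{proof}
We use the following consequence of the classification of the algebraic subgroups of $SL_2(\Cset)$ \cite{Ko,PS}. If \eqref{eq:H} has a non-zero Liouvillian solution, then it has a solution $\chi\ne0$ such that $\chi'/\chi$ is algebraic of degree at most $12$ over $K$.

Choose such a solution $\chi_n$ at each of the given eigenvalues. Its complex conjugate $\bar\chi_n$ has the same property. The corresponding covers of $X$ are unramified outside $\cP\cup\cV$, and there are only finitely many such covers of degree at most $12$. So all the logarithmic derivatives are meromorphic on one finite cover $\tilde X$. In the next three paragraphs $\cP$, $\cV$ and the residues $\rho_P$ refer to $\tilde X$. Put $k_P=\sqrt{\nu^2-U(P)}$.

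Since the equation is Fuchsian, $d\chi_n/\chi_n$ has simple poles. Its residue is $\pm i\rho_Pk_P(\nu_n)$ at $P\in\cP$. At a point of $\cV$ the residue is one of two numbers independent of $n$. At each of the remaining poles, say $N_n$ in number, it is $1$.

Suppose that $\chi_n$ is a multiple of a real function. The residue theorem gives $N_n=R(\nu_n)$, where $R$ belongs to a finite list of functions of the form $\text{const}+\sum_P\pm i\rho_Pk_P$. By Sturm's theorem, the number of zeros of $\chi_n$ in $I$ tends to infinity with $n$. So for large $n$, the function $R$ has a pole at $\nu=\infty$. Under the last hypothesis of the proposition we can take $\chi_n=\psi_n$, and only this case occurs.

Otherwise $\chi_n$ and $\bar\chi_n$ are independent, and
\[
G_n=\chi_n\bar\chi_n=\frac{[\chi_n,\bar\chi_n]}{\bar\chi_n'/\bar\chi_n-\chi_n'/\chi_n}
\]
is a solution of \eqref{eq:sym2} that is meromorphic on $\tilde X$. It is holomorphic outside $\cP\cup\cV$, and its poles in $\cV$ have bounded order. If it has a pole at some $P\in\cP$, then $2i\rho_Pk_P(\nu_n)\in\Zset$. If not, $G_n$ lies in a finite-dimensional space of functions that does not depend on $n$. On this space \eqref{eq:sym2} is a finite linear system whose coefficients are linear in $\lambda$. If it has a non-zero solution for infinitely many $\lambda$, then it has one that is polynomial in $\lambda$, and the problem is finite-gap.

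We may therefore assume that there are finitely many algebraic functions
\[
R_j(\nu)=\gamma_j\nu+\text{const}+O(1/\nu),\qquad\gamma_j\ne0,
\]
such that the sets $\cN_j=\{n:R_j(\nu_n)\in\Zset\}$ cover all $n$ outside a set of density zero. In particular $\cP\neq\emptyset$, so Section \ref{sec:char} applies. We discard the sets $\cN_j$ of density zero.

Each remaining set $\cN_j$ contains infinitely many pairs $n,n+h$ with a fixed $h\ge1$. Since $\nu_n-n$ converges, it follows that $\gamma_jh\in\Zset$. For $n\in\cN_j$ the numbers $R_j(\nu_n)-\gamma_jn$ thus lie in $h^{-1}\Zset$. They converge, so they are eventually equal to a constant $e_j$. Put $\Theta_j=(R_j-e_j)/\gamma_j$. Then $\Theta_j(\nu_n)=n$ for all large $n\in\cN_j$.

The difference $\Theta_j-\Phi$ is bounded in $S$. By \eqref{eq:quant} it is exponentially small at the points $\nu_n$ with $n\in\cN_j$. Lemma \ref{lem:uniq}(b) gives $\Theta_j=\Phi$. Hence all the $\Theta_j$ are the same algebraic function, and \eqref{eq:A} holds.
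\end{proof}

\section{Problems with algebraic eigenfunctions}\label{sec:alg}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
The $y_n$ have bounded degree and branch only over a fixed finite set, so they lie in one finite extension $\tilde K$ of $K$. By Proposition \ref{prop:liou}, the results of Section \ref{sec:proof2} apply.

We first exclude Case 1 of Proposition \ref{prop:data}. The order of $y_n/y_0$ at a point above $P$ is an integer of the form $\pm i\tilde\rho k_n+\text{const}$, where $\tilde\rho$ is the residue of $\omega$ there. Among three consecutive indices, two have the same sign. So $i\tilde\rho(k_{n+h}-k_n)\in\Zset$ for infinitely many $n$, with $h=1$ or $h=2$. By \eqref{eq:kRM} with $b\neq0$, these numbers converge without ever being equal to their limit, which is impossible. Hence the model is a Jacobi problem.

It remains to show that $e^{ix}$ and the coefficients of $D$ are algebraic. Put $u_n=(\psi_n^0)'/\psi_n^0\in\Cset(e^{ix})$ and $v_n=\psi_{n+m}'/\psi_{n+m}\in\tilde K$. By Darboux's asymptotic formula \cite[Theorem 8.21.8]{Sz}, for fixed $x$ we have $u_n/n=-\tan(nx+\text{const}+o(1))$. If $x_1,x_2,\pi$ are rationally independent, every point of $\Rset^2$ is therefore a limit point of $(u_n(x_1)/n,u_n(x_2)/n)$. Looking at the highest power of $n$, we conclude that
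\begin{equation}\label{eq:indep}
\text{no non-zero polynomial vanishes at }(\lambda_n^0,u_n(x_1),u_n(x_2))\text{ for all large }n.
\end{equation}

Let $M(x,\lambda)$ be the matrix, polynomial in $\lambda$, that sends $(f,f')$ to $(Df,(Df)')$ when $H_0f=\lambda f$. Its determinant is non-zero and independent of $x$. For large $n$,
\begin{equation}\label{eq:lin}
M(x,\lambda_n^0)\binom1{u_n}\quad\text{is a multiple of}\quad\binom1{v_n}.
\end{equation}
This is a homogeneous linear system over $K'=\tilde K(e^{ix})$ for the finitely many coefficients of $M$. It therefore has a non-zero solution $M_1$ with coefficients in $K'$. At $\lambda=\lambda_n^0$ the matrix $\operatorname{adj}(M)M_1$ has the eigenvector $(1,u_n)$, so by \eqref{eq:indep} it is scalar. Thus $M_1=fM$, where $f^2=\det M_1/\det M\in K'(\lambda)$. It follows that the coefficients of $M$, and hence those of $D$, are algebraic over $K'$.

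Suppose that $e^{ix}$ were transcendental over $\tilde K$. Then $e^{ix}\mapsto e^{i(x+\tau)}$ would define an automorphism of $K'$ fixing all the $v_n$. Let $M_2$ be the image of $M_1$. By \eqref{eq:lin}, the invertible matrix $\operatorname{adj}(M_1)M_2$ at $\lambda=\lambda_n^0$ would send $(1,u_n(x+\tau))$ to a multiple of $(1,u_n(x))$. For generic $x$ and $\tau$ this contradicts \eqref{eq:indep}.

Hence $\xi=\cos x$ is an algebraic function of $z$. The operator $A=\mu^{-1}\circ D\circ\psi_0^0$ sends $P_n^{(\alpha,\beta)}(\xi)$ to a non-zero multiple of $y_{n+m}$ for large $n$. It equals $\psi_0^0/\mu$ times an operator with algebraic coefficients. Since $y_{n+m}$ is algebraic, so is the factor $\psi_0^0/\mu$.
\end{proof}

\end{document}
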